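\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\db}[1]{\op{D}^{\op{b}}(\op{coh} #1)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\newterm}{\textsf}
\numberwithin{equation}{section}

\title{Obstructions to Fano Hosts}
\author{Claude}
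\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bondal asked whether the derived category of every smooth projective variety embeds in that of a smooth Fano variety. We give negative answers to three forms of this question. First, the derived category of one of Schoen's rigid Calabi-Yau threefolds embeds in that of no smooth complete intersection in a toric variety, whatever the dimension and the degrees. Second, there are smooth families of complex surfaces with no Fano host over any \'etale neighborhood of a given point. Third, in every positive characteristic there are surfaces with no $F$-split Fano host. The question for a single complex variety and an arbitrary Fano host remains open.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the limits of the Fano visitor problem. Call a smooth projective variety $X$ a \emph{host} of a smooth projective variety $Y$ if there is a fully-faithful exact functor
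\[
 \db{Y} \to \db{X}.
\]
Every $Y$ has rational hosts, namely blow-ups of projective spaces along $Y$. In 2011, Bondal asked whether every $Y$ has a Fano host.

Two theorems account for much of the evidence. The first, due to Kiem, Kim, Lee and Lee \cite{KKLL}, says that a smooth complete intersection in projective space has a Fano host. The host is a hypersurface in a split projective bundle over a projective space, and so in a toric variety. The second, due to Narasimhan \cite{Nar} and to Fonarev and Kuznetsov \cite{FK}, provides hosts for curves by means of moduli spaces of rank two bundles. Fano hosts are also known for general Enriques surfaces \cite{Kuz, Tuf} and for K3 surfaces of Picard number one and genus $g \not\equiv 3 \bmod 4$ \cite{Ara}. Orbifold hosts are constructed in \cite{KL}. All of these results are positive, and it is natural to ask how far the constructions behind them can be pushed.

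We show that toric hosts do not suffice. Specifically, we prove in Theorem \ref{thm: toric} that if $Y$ is defined over a number field, $\op{HH}^2(Y) = 0$, and $Y$ has a host which is a complete intersection in a toric variety, then the Galois action on the $\ell$-adic cohomology of $Y$ is potentially abelian. No positivity is required of the equations, and the host need not be Fano. As a consequence (Corollary \ref{cor: schoen}), Schoen's rigid Calabi-Yau threefold of level $5$ has no such host.

We also show that Bondal's question has a negative answer in families. By Theorem \ref{thm: families}, a versal family of canonically polarized surfaces can have a Fano host near a point of the base only if the base is smooth at that point. Theorem \ref{thm: char p} is the arithmetic counterpart. For every prime $p$, it gives a surface in characteristic $p$ which lifts both modulo $p^2$ and to characteristic zero, but has no $F$-split, or even quasi-$F$-split, Fano host.

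These results stop short of Bondal's original question. We neither prove nor disprove that every complex variety has some Fano host. In particular, we do not know whether Schoen's threefold has one. Corollary \ref{cor: any host} restricts what such a host could be.

The technique is to move the host and observe that the embedding must follow. The principle that semi-orthogonal decompositions deform with the ambient variety is due, in its general form, to Belmans, Okawa and Ricolfi \cite{BOR}. The device of recovering a deformation of $Y$ from a moduli space of complexes on $X$ is taken from Lieblich and Olsson \cite{LO}. We prove the two statements of this kind that we need in Section \ref{sec: deform}. In Section \ref{sec: fano} we combine one of them with the unobstructedness of Fano varieties. The other shows that the cohomology of a rigid $Y$ survives in every degeneration of its host. In Section \ref{sec: toric} we degenerate an arbitrary toric complete intersection to a union of quotients of products of Fermat varieties and tori. This is the degeneration of Viro and Sturmfels \cite{Stu}, and our analysis of its cohomology is in the spirit of Helm and Katz \cite{HK}.

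\section{Background}

We begin by collecting the results that we use. Smooth projective varieties are geometrically connected, and functors are linear over the ground field. For a perfect complex $\cP$ on $Y \times X$, we write $\Phi_{\cP}: \db{Y} \to \db{X}$ for the associated Fourier-Mukai functor and $\cP_y$ for $\Phi_{\cP}(\cO_y)$. By \cite[Theorem 2.2]{Orl}, a fully-faithful exact functor between derived categories of smooth projective varieties is of the form $\Phi_{\cP}$, and $\cP$ is unique up to isomorphism.

\begin{lemma} \label{lem: kernel}
Assume that $\Phi_{\cP}$ is fully-faithful.
\begin{enumerate}
\item We have $\op{Ext}^i(\cP,\cP) \cong \op{HH}^i(Y)$ for all $i$.
\item For $V \subset Y$ open and affine, there are isomorphisms
\[
 \op{Ext}^i_{V \times X}(\cP,\cP) \cong \op{H}^0(V, \Lambda^i T_Y),
\]
compatible with restriction to smaller affine open subsets.
\item Over $\C$, the map on rational cohomology induced by the Mukai vector of $\cP$ is injective.
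\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the kernel of the right adjoint. By uniqueness of kernels, the convolution of $\cP$ and $\mathcal Q$ is $\cO_\Delta$. This gives (3), by \cite[Lemma 5.32]{Huy}. It also shows that, for any open $V \subset Y$, the composition of
\[
 \op{Id} \times \Phi_{\cP}: \db{V \times Y} \to \db{V \times X}
\]
with its right adjoint is isomorphic to the identity. Hence this functor is fully-faithful. It takes $\cO_\Delta$ to $\cP$. Taking $V = Y$ gives (1). Taking $V$ affine and using $\mathcal{E}xt^i(\cO_\Delta,\cO_\Delta) \cong \Lambda^i T_Y$ gives (2).
\end{proof}

\begin{theorem} \label{thm: lieblich}
Let $\cX \to S$ be smooth and projective, with $S$ Noetherian.
\begin{enumerate}
\item Perfect complexes on the fibers with no negative self-extensions form an algebraic stack, locally of finite type over $S$.
\item Along a small extension of the base with ideal $I$, the obstruction to lifting a perfect complex $E$ is a functorial class in $\op{Ext}^2(E_0,E_0) \otimes I$, where $E_0$ is the restriction to the closed fiber. This part does not require properness.
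\item The open substack of simple complexes is a $\gm$-gerbe over an algebraic space $M(\cX)$, whose formation commutes with base change. The tangent space to a fiber of $M(\cX) \to S$ at $E$ is $\op{Ext}^1(E,E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[Theorems 3.1.1 and 4.2.1, and Section 4.3]{Lie}.
\end{proof}

\begin{theorem} \label{thm: nakano}
Let $X$ be a smooth Fano variety over an algebraically closed field. If the characteristic is positive, assume that $X$ is quasi-$F$-split, which is the case if it is $F$-split. Then $\op{H}^2(X,T_X) = 0$.
\end{theorem}

\begin{proof}
If $n = \dim X$, then $T_X \cong \Omega_X^{n-1} \otimes \omega_X^{-1}$, so this is a case of Kodaira-Akizuki-Nakano vanishing. For smooth projective quasi-$F$-split varieties, that vanishing is a theorem of Petrov \cite{Pet}.
\end{proof}

Two pointed schemes have the same \newterm{singularity type} if they are related by a chain of smooth pointed morphisms.

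\begin{theorem} \label{thm: vakil}
Every singularity type of finite type over $\Z$ occurs on the versal deformation space of a smooth projective surface with very ample canonical bundle.
\end{theorem}

\begin{proof}
This is part of \cite[Theorem 1.1]{Vak}.
\end{proof}

We now fix a prime $\ell$. In the statements involving Galois actions, $\op{H}^i$ denotes \'etale cohomology with coefficients in $\Q_\ell$, and $G_k$ is the absolute Galois group of a field $k$.

\begin{definition}
A continuous representation of $G_k$ on a finite-dimensional $\Q_\ell$-vector space is \newterm{potentially abelian} if, after extending scalars to $\overline{\Q}_\ell$ and restricting to some open subgroup, all of its composition factors have dimension one.
\end{definition}

This property passes to subquotients, extensions, duals, tensor products and Tate twists. It is unaffected by a finite extension of $k$.

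\begin{lemma} \label{lem: fermat}
Let $k$ be a number field and set
\[
 F_{r,e} := \{ 1 + y_1^e + \cdots + y_r^e = 0 \} \subset \gm^r .
\]
The cohomology of $F_{r,e} \otimes \bar k$, with or without compact supports, is potentially abelian.
\end{lemma}

\begin{proof}
The primitive cohomology of the projective Fermat hypersurface $\overline F_{r,e}$ is a sum of distinct characters of $\mu_e^{r+1}$ \cite[Section 7]{Del}. The group $G_{k(\mu_e)}$ commutes with $\mu_e^{r+1}$, so it preserves the eigenlines. The remaining cohomology is of Tate type. The complement of $F_{r,e}$ in $\overline F_{r,e}$ is a disjoint union of copies of $F_{r',e}$ with $r' < r$. The claim for compact supports follows by induction on $r$, and the other claim follows by Poincar\'e duality.
\end{proof}

\section{Deforming an embedding} \label{sec: deform}

We treat two situations. In the first, $Y$ is allowed to move with its host. In the second, it is rigid.

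Let $k$ be algebraically closed. Let $\Lambda$ be $k$ in characteristic zero and the ring of Witt vectors $W(k)$ otherwise. An \newterm{Artin ring} will mean an Artinian local $\Lambda$-algebra with residue field $k$.

\begin{proposition} \label{prop: follow}
Let $\Phi_{\cP}: \db{Y} \to \db{X}$ be fully-faithful, and assume that $\op{H}^0(Y,\Lambda^2 T_Y) = 0$. Then each deformation $X_R$ of $X$ over an Artin ring $R$ determines a deformation $Y_R$ of $Y$, compatibly with base change. If $Y'_R$ is a deformation of $Y$ such that $\cP$ lifts to a perfect complex on $Y'_R \times_R X_R$, then $Y'_R \cong Y_R$.
\end{proposition}

\begin{proof}
The complexes $\cP_y$ are simple and have no negative self-extensions, so $\cP$ defines a morphism $Y \to M(X)$. It is injective on $k$-points, because $\op{Hom}(\cP_y,\cP_{y'}) = 0$ for $y \neq y'$. Its differential at $y$ is the isomorphism
\[
 \op{Ext}^1(\cO_y,\cO_y) \to \op{Ext}^1(\cP_y,\cP_y).
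\]
The map on complete local rings is therefore a surjection onto a power series ring of the same embedding dimension, and so it is an isomorphism. Thus $Y \to M(X)$ is an open immersion.

Define $Y_R$ to be the open subspace of $M(X_R)$ with the same points as $Y$. This is compatible with base change. It is a scheme, being a nilpotent thickening of $Y$. We will use the following consequence of the fiberwise criterion for flatness:
\begin{itemize}
\item[$(*)$] if $V_R$ is smooth over $R$, then a morphism $V_R \to M(X_R)$ which is an open immersion on closed fibers is an open immersion.
\end{itemize}
The last assertion of the proposition follows from $(*)$. It remains to show that $Y_R$ is smooth over $R$.

We prove this by induction on the length of $R$, together with the following statement: for each affine open $V \subset Y$, with corresponding open subscheme $V_R \subset Y_R$, the inclusion $V_R \to M(X_R)$ is represented by a perfect complex $\cP_{V,R}$ on $V_R \times_R X_R$ which lifts $\cP|_{V \times X}$. Two such complexes differ by a line bundle on $V_R$ that is trivial on $V$. Since $V$ is affine, they are isomorphic.

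Let $R' \to R$ be a small extension with kernel $I$, and let $X_{R'}$ be a lift of $X_R$. The smooth affine scheme $V_R$ has a smooth lift $V'$ over $R'$, which is unique up to an isomorphism restricting to the identity on $V_R$. By Theorem \ref{thm: lieblich} and Lemma \ref{lem: kernel}, the obstruction to lifting $\cP_{V,R}$ to $V' \times_{R'} X_{R'}$ is a class
\[
 o_V \in \op{Ext}^2_{V \times X}(\cP,\cP) \otimes I \cong \op{H}^0(V,\Lambda^2 T_Y) \otimes I .
\]
By functoriality, $o_V$ does not depend on $V'$. It does not depend on $\cP_{V,R}$ either, since the automorphisms of $\cP|_{V \times X}$ are the units on $V$, and these act trivially by conjugation. Hence the classes $o_V$ are compatible with restriction. They glue to a global section of $\Lambda^2 T_Y \otimes I$, which is zero by assumption.

So each $\cP_{V,R}$ lifts. The lift defines a morphism $V' \to M(X_{R'})$, which by $(*)$ identifies $V'$ with $V_{R'}$. This completes the induction.
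\end{proof}

\begin{corollary} \label{cor: lifts}
In the setting of Proposition \ref{prop: follow}, assume also that $\op{H}^2(X,T_X) = 0$. Then every $Y_R$ lifts along every surjection of Artin rings $R' \to R$. Moreover, $Y$ lifts to a smooth formal scheme over $\Lambda$.
\end{corollary}

\begin{proof}
The vanishing gives the corresponding lifts of $X_R$ and of $X$. Apply Proposition \ref{prop: follow} to them.
\end{proof}

We turn to the rigid case.

\begin{proposition} \label{prop: rigid}
Let $k \subset \C$ be a number field, and let $Y$ be a smooth projective variety over $k$ with $\op{HH}^2(Y) = 0$. Let $\pi: \cX \to B$ be a smooth projective morphism with geometrically connected fibers, where $B$ is a normal, geometrically integral $k$-variety. Assume that the fiber over some complex point of $B$ is a host of $Y_{\C}$.

Then, for any field $K \supset k$ and any $b \in B(K)$, there are a finite extension $K'/K$ and, for each $j$, a $G_{K'}$-equivariant injection
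\[
 \op{H}^j(Y_{\bar K}) \hookrightarrow \bigoplus_{a \in \Z} \op{H}^{j+2a}(\cX_{b,\bar K})(a).
\]
\end{proposition}

\begin{proof}
Let $\cP$ be the kernel of the embedding. By Lemma \ref{lem: kernel}, it has no negative self-extensions and $\op{Ext}^2(\cP,\cP) = 0$. By Theorem \ref{thm: lieblich}, it is a complex point of the stack of complexes on the fibers of $Y \times \cX \to B$, and this stack is smooth over $B$ at that point. Choose a connected chart. After a finite extension of $k$, we obtain a geometrically integral $k$-variety $W$, a smooth morphism $W \to B$, and a perfect complex on $Y \times \cX_W$ whose fiber at some complex point of $W$ is $\cP$.

The relative Mukai vector of this complex defines a morphism of lisse sheaves on $W$,
\begin{equation} \label{eq: lisse}
 \op{H}^j(Y_{\bar k}) \to \bigoplus_a R^{j+2a}\pi_* \Q_\ell (a).
\end{equation}
Here the source is pulled back from $\op{Spec} k$ and the target from $B$. By Lemma \ref{lem: kernel}(3), the morphism is injective at one geometric point. As $W$ is connected, it is injective everywhere.

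Choose a closed point of the generic fiber of $W \to B$, and let $B'$ be the normalization of $B$ in its residue field. Then $B' \to B$ is finite and surjective, and a dense open subset of $B'$ maps to $W$ over $B$. Both sides of \eqref{eq: lisse} are lisse on all of $B'$. Since $B'$ is normal, the fundamental group of a dense open subset surjects onto that of $B'$. So \eqref{eq: lisse} extends to an injection of lisse sheaves on $B'$. Finally, $b$ lifts to $B'$ over a finite extension $K'$ of $K$, and we take the stalk there.
\end{proof}

\section{Fano hosts in families and in positive characteristic} \label{sec: fano}

\begin{definition}
Let $\cY \to B$ be a smooth projective morphism. A \newterm{Fano host of $\cY$ over $B$} is a smooth projective morphism $\cX \to B$ with Fano fibers, together with a perfect complex on $\cY \times_B \cX$ that induces fully-faithful functors on all geometric fibers.
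\end{definition}

\begin{theorem} \label{thm: families}
Let $\cY \to B$ be a smooth projective morphism of complex schemes of finite type, versal at $b \in B(\C)$. Assume that the fiber $Y = \cY_b$ is connected and that $\op{H}^0(Y,\Lambda^2 T_Y) = 0$. If $\cY$ has a Fano host over an \'etale neighborhood of $b$, then $B$ is smooth at $b$.

In particular, there are smooth projective families of canonically polarized surfaces, over normal complex varieties, which have no Fano host over any \'etale neighborhood of a given point.
\end{theorem}

\begin{proof}
We may assume that the host $\cX$ is defined over $B$. Let $R' \to R$ be a surjection of Artin rings, and let $\op{Spec} R \to B$ be a morphism centered at $b$. By the last assertion of Proposition \ref{prop: follow}, $\cY_R$ is the deformation of $Y$ determined by $\cX_R$. By Theorem \ref{thm: nakano} and Corollary \ref{cor: lifts}, it lifts to $R'$. By versality, the morphism $\op{Spec} R \to B$ lifts to $\op{Spec} R'$. Thus $B$ is formally smooth, and hence smooth, at $b$.

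For a canonically polarized surface, $\Lambda^2 T_Y = \omega_Y^{-1}$ has no non-zero sections. Such a surface has a projective versal family over a base of finite type, given by a smooth chart of the moduli stack. By Theorem \ref{thm: vakil}, we can arrange that this base has the singularity type of the cone $xy = z^2$. It is then normal and singular at the given point.
\end{proof}

\begin{theorem} \label{thm: char p}
Let $k$ be an algebraically closed field of characteristic $p > 0$. There is a canonically polarized surface $Y$ over $k$ which lifts to $W_2(k)$ and to characteristic zero, but has no host $X$ with $\op{H}^2(X,T_X) = 0$. In particular, $Y$ has no quasi-$F$-split Fano host.
\end{theorem}

\begin{proof}
By Theorem \ref{thm: vakil}, there is a canonically polarized surface $Y$ whose versal deformation ring over $W(k)$ agrees, up to adjoining power series variables on both sides, with
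\[
 W(k)[[x]]/(x^2 - p^3).
\]
This ring has local $W(k)$-algebra maps to $W_2(k)$ and to $W(k)[\sqrt p]$. So $Y$ lifts to both, the second lift being algebraizable because $\omega_Y$ is ample. The ring has no such map to $W(k)$, so $Y$ has no formal lift to $W(k)$. Since $\op{H}^0(Y,\Lambda^2 T_Y) = 0$, Corollary \ref{cor: lifts} excludes hosts with $\op{H}^2(X,T_X) = 0$. The last statement follows from Theorem \ref{thm: nakano}.
\end{proof}

\begin{remark}
An $F$-split variety always lifts to $W_2(k)$. This is why we chose $Y$ to lift modulo $p^2$: the obstruction in Theorem \ref{thm: char p} does not come from that fact alone.
\end{remark}

\section{Degenerating toric complete intersections} \label{sec: toric}

\begin{definition} \label{def: tci}
Let $P$ be a smooth projective toric variety, and let $L_1,\ldots,L_c$ be arbitrary line bundles on $P$. A \newterm{toric complete intersection} is a connected component of the zero-scheme of a section of $L_1 \oplus \cdots \oplus L_c$ which is smooth of codimension $c$ in $P$.
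\end{definition}

The other components of the zero-scheme may be singular or of excess dimension. By passing to an equivariant resolution, one sees that the definition covers smooth complete intersections lying in the smooth locus of a singular projective toric variety, such as a weighted projective space.

Let $M$ be the character lattice of the torus of $P$, and linearize the $L_i$. Then $\op{H}^0(P,L_i)$ has a basis of monomials $x^m$, indexed by a finite set $A_i \subset M$. We first describe the degenerations that we will use.

\begin{definition}
Let $A_1,\ldots,A_c$ be finite subsets of a lattice, and let $A$ be their disjoint union. A \newterm{relation} is a non-zero $\lambda \in \Q^A$ such that
\[
 \sum_{m \in A} \lambda_m m = 0 \qquad \text{and} \qquad \sum_{m \in A_i} \lambda_m = 0 \quad \text{for each } i.
\]
A function $h: A \to \Z$ is \newterm{generic} if $\sum_m \lambda_m h(m) \neq 0$ for every relation $\lambda$ of minimal support.
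\end{definition}

There are only finitely many relations of minimal support up to scale. So the generic functions are those outside a finite union of hyperplanes. Genericity is preserved by multiplying $h$ by a positive integer, by translating the $A_i$, and by passing to subsets of the $A_i$ or omitting some of them.

For the rest of this section, $k$ is a number field and $K$ is the fraction field of the henselization of $k[s]$ at $s = 0$. We set $K^{\op{nr}} = K \otimes_k \bar k$. The inertia group $I = G_{K^{\op{nr}}}$ is isomorphic to $\widehat{\Z}(1)$, and $G_K/I = G_k$.

\begin{lemma} \label{lem: model}
Let $Q$ be a complete toric variety over $k$ with split torus $O$. Let $A_1,\ldots,A_r$ be non-empty finite sets of characters of $O$, let $h$ be generic, and let $V \subset O_K$ be defined by
\[
 g_i := \sum_{m \in A_i} s^{h(m)} x^m = 0, \qquad 1 \leq i \leq r .
\]
Then $V$ is a dense open subscheme of a smooth proper $K$-scheme $\widetilde V$ such that
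\begin{enumerate}
\item the inclusion $V \to Q_K$ extends to $\widetilde V$, and
\item the representations $\op{H}^i(\widetilde V_{\bar K})^I$ of $G_k$ are potentially abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the lattice of one-parameter subgroups of $O$. On $N_{\R} \times \R_{\geq 0}$, consider the piecewise linear functions
\[
 \varphi_i(w,\tau) := \min_{m \in A_i} \big( \langle w,m \rangle + \tau h(m) \big).
\]
Choose a smooth fan with support $N_{\R} \times \R_{\geq 0}$ such that each $\varphi_i$ is linear on each cone, and each cone projects into a cone of the fan of $Q$. It defines a smooth toric variety $\cT$ with torus $O \times \gm$, a proper morphism $s: \cT \to \mathbb{A}^1$, and a morphism $\cT \to Q$. The fiber $s = 0$ is the union of the orbits $O_\sigma$ with $\sigma \not\subset N_{\R} \times \{0\}$. We call these cones vertical.

For a cone $\sigma$, let $A_{i,\sigma} \subset A_i$ be the set of $m$ at which the minimum is attained on all of $\sigma$. Equivalently, it is attained at one point of the relative interior of $\sigma$. Choose $m_i \in A_{i,\sigma}$. The functions $g_i/(s^{h(m_i)} x^{m_i})$ are regular on the affine chart of $\sigma$, and a different choice of $m_i$ changes them by units. They define a closed subscheme $\cV \subset \cT$. The intersection $S_\sigma := \cV \cap O_\sigma$ is given by
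\begin{equation} \label{eq: stratum}
 1 + \sum_{m \in A_{i,\sigma} \setminus \{m_i\}} y_{i,m} = 0, \qquad 1 \leq i \leq r,
\end{equation}
where $y_{i,m}$ is the character $s^{h(m)-h(m_i)} x^{m-m_i}$ of $O_\sigma$.

We claim that, if $\sigma$ is vertical, the characters $y_{i,m}$ are multiplicatively independent. If not, the vectors $m - m_i$ are linearly dependent. Then there is a relation $\lambda$ supported on the sets $A_{i,\sigma}$, and we may take it to have minimal support. Pick $(w,1)$ in the relative interior of $\sigma$. For $m \in A_{i,\sigma}$ we have $h(m) = \varphi_i(w,1) - \langle w,m \rangle$. Hence $\sum_m \lambda_m h(m) = 0$, contradicting genericity. This proves the claim.

For vertical $\sigma$, it follows that the $y_{i,m}$ define a smooth surjective homomorphism from $O_\sigma$ to a torus. By \eqref{eq: stratum}, $S_\sigma$ is either empty or smooth of codimension $r$ in $O_\sigma$. Thus $\cV$ is smooth over $k$ and transverse to the toric boundary along $s = 0$. By properness, the same holds over a neighborhood of $0 \in \mathbb{A}^1$. We set
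\[
 \widetilde V := \cV \times_{\mathbb{A}^1} \op{Spec} K .
\]
This scheme is smooth and proper. By transversality it contains $V$ as a dense open subscheme, and it maps to $Q_K$. This proves (1).

For vertical $\sigma$, the claim also provides an isogeny $\gm^a \times \gm^b \to O_\sigma$ under which the $y_{i,m}$ pull back to the $e$-th powers of the coordinates of $\gm^a$, for some $e > 0$. So a non-empty $S_\sigma$ has a finite \'etale cover of the form
\[
 F_{r_1,e} \times \cdots \times F_{r_r,e} \times \gm^b .
\]
By Lemma \ref{lem: fermat} and the K\"unneth formula, the cohomology of $S_{\sigma,\bar k}$ is potentially abelian, with or without compact supports.

Let $\cV^{\op{sh}}$ be the base change of $\cV$ to the strict henselization of $\mathbb{A}^1$ at $0$, and let $\cV_0$ be its closed fiber. There is a $G_k$-equivariant exact sequence
\[
 \op{H}^i(\cV^{\op{sh}}) \to \op{H}^i(\widetilde V_{K^{\op{nr}}}) \to \op{H}^{i+1}_{\cV_0}(\cV^{\op{sh}}).
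\]
By proper base change, the left term is $\op{H}^i(\cV_0)$. It is a successive extension of subquotients of the groups $\op{H}^i_c(S_{\sigma,\bar k})$ with $\sigma$ vertical. By excision and purity for the smooth subvarieties $S_\sigma$ of $\cV$, the right term is a successive extension of subquotients of Tate twists of the groups $\op{H}^*(S_{\sigma,\bar k})$. Hence the middle term is potentially abelian. Since $I$ has cohomological dimension one, the Hochschild-Serre spectral sequence gives a surjection
\[
 \op{H}^i(\widetilde V_{K^{\op{nr}}}) \to \op{H}^i(\widetilde V_{\bar K})^I ,
\]
and (2) follows.
\end{proof}

\begin{proposition} \label{prop: limit}
In the notation following Definition \ref{def: tci}, let $h$ be generic, and let $Z \subset P_K$ be the zero-scheme of the sections
\[
 f_i := \sum_{m \in A_i} s^{h(m)} x^m \in \op{H}^0(P_K,L_i), \qquad 1 \leq i \leq c .
\]
If $X$ is a smooth connected component of $Z$, then the representations $\op{H}^i(X_{\bar K})^I$ of $G_k$ are potentially abelian.
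\end{proposition}

\begin{proof}
Let $O$ be the torus orbit containing the generic point of $X$, and let $Q$ be its closure. Then $X \subset Q_K$, and $X \cap O_K$ is dense in $X$. It is also open and closed in $V := Z \cap O_K$.

Each monomial section of $L_i$ either vanishes identically on $O$ or vanishes nowhere on it. The ratio of $x^m$ and $x^{m'}$, when both are of the second kind, is the character $m - m'$ of $O$. Omit the $f_i$ that vanish on $O$, and divide each of the others by a non-vanishing monomial. This presents $V$ as in Lemma \ref{lem: model}, with a generic height function.

Let $\widetilde X$ be the closure of $X \cap O_K$ in $\widetilde V$. It is a connected component of $\widetilde V$. The morphism $\widetilde V \to Q_K$ restricts to a birational morphism $\widetilde X \to X$ of smooth proper $K$-schemes. Pullback therefore embeds $\op{H}^i(X_{\bar K})$ equivariantly in $\op{H}^i(\widetilde V_{\bar K})$, and we conclude by Lemma \ref{lem: model}(2).
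\end{proof}

\section{Rigid Calabi-Yau threefolds without toric hosts}

We now combine the results of Sections \ref{sec: deform} and \ref{sec: toric}.

\begin{theorem} \label{thm: toric}
Let $Y$ be a smooth projective variety over a number field $k \subset \C$, with $\op{HH}^2(Y) = 0$. If a complex toric complete intersection is a host of $Y_{\C}$, then $\op{H}^j(Y_{\bar k})$ is potentially abelian for every $j$.
\end{theorem}

\begin{proof}
Let $X$ be the host, with $P$ and $L_i$ as in Definition \ref{def: tci}. The variety $P$, the line bundles $L_i$ and their monomial bases are defined over $\Q$. Let $U$ be the affine space $\bigoplus_i \op{H}^0(P,L_i)$, with coordinates $u_m$ for $m \in A$. Let $\cZ \subset P \times U$ be the universal zero-scheme. Along $X$, the fiber of $\cZ \to U$ is smooth of the expected dimension. So $\cZ \to U$ is smooth along $X$.

We first place $X$ in a smooth family. Let $\cZ \to B_0 \to U$ be the Stein factorization. Remove from $B_0$ the image of the locus where $\cZ \to U$ is not smooth, and call the resulting open subscheme $B_1$. Over the strict henselization of $U$ at a point, $\cZ$ splits into connected components indexed by the points of $B_0$ in the closed fiber. A component indexed by a point of $B_1$ is smooth and proper with connected closed fiber, so its ring of functions is that of the base. Hence $B_1 \to U$ is \'etale, and $\cZ$ is smooth and projective over $B_1$ with geometrically connected fibers.

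After enlarging $k$, let $B$ be the geometrically connected component of $B_{1,k}$ containing the complex point defined by $X$, and let $\cX \to B$ be the restricted family. Its fibers are connected components of the fibers of $\cZ \to U$, and one of them is $X$.

The image of $B$ in $U_k$ is open, so it contains the set $\{G \neq 0\}$ for some non-zero polynomial $G$ in the $u_m$. Choose a generic $h: A \to \Z$ for which the distinct monomials of $G$ have distinct $h$-weights. This excludes only finitely many further hyperplanes. Then $G$ does not vanish at the point
\[
 u_m = t^{h(m)}
\]
of $U(k(t))$. This point therefore lifts to a point $b$ of $B$ over a finite extension of $k(t)$.

Apply Proposition \ref{prop: rigid} to $b$, and let $K'$ be the resulting finite extension of $k(t)$. By the Newton-Puiseux theorem, after enlarging $k$ again, $K'$ embeds in the field $K$ of Section \ref{sec: toric} in such a way that $t = s^e$ for some $e > 0$. We obtain a $G_K$-equivariant injection
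\[
 \op{H}^j(Y_{\bar k}) \hookrightarrow \bigoplus_a \op{H}^{j+2a}(\cX_{b,\bar K})(a).
\]
The inertia group acts trivially on the source and on $\Q_\ell(a)$. So the image lies in $\bigoplus_a \op{H}^{j+2a}(\cX_{b,\bar K})^I(a)$. Now $\cX_{b,K}$ is a smooth connected component of the zero-scheme attached to the generic function $eh$. By Proposition \ref{prop: limit}, this direct sum is potentially abelian, and hence so is $\op{H}^j(Y_{\bar k})$.
\end{proof}

To apply the theorem, let $E \to \mathbb{P}^1$ be the elliptic modular surface of $\Gamma_1(5)$. It is a rational elliptic surface with singular fibers of types $I_5, I_5, I_1, I_1$. We need the following facts about its fiber square.

\begin{theorem} \label{thm: schoen}
The threefold $E \times_{\mathbb{P}^1} E$ has a projective small resolution $Y_5$, defined over a number field. It satisfies
\[
 \omega_{Y_5} \cong \cO_{Y_5}, \qquad h^{1,0}(Y_5) = h^{2,0}(Y_5) = h^{2,1}(Y_5) = 0 .
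\]
Up to semisimplification and restriction to an open subgroup, the Galois representation on its third cohomology is the one attached to the weight $4$ newform $\eta(\tau)^4 \eta(5\tau)^4$ of level $5$.
\end{theorem}

\begin{proof}
The construction and the Hodge numbers are in \cite{Sch}. The Galois representation is determined in \cite{SY}.
\end{proof}

\begin{lemma} \label{lem: schoen}
We have $\op{HH}^2(Y_5) = 0$, and the third cohomology of $Y_5$ is not potentially abelian.
\end{lemma}

\begin{proof}
By the Hochschild-Kostant-Rosenberg isomorphism and the triviality of the canonical bundle,
\[
 \op{HH}^2(Y_5) \cong \op{H}^2(\cO) \oplus \op{H}^1(T) \oplus \op{H}^0(\Lambda^2 T) \cong \op{H}^2(\cO) \oplus \op{H}^1(\Omega^2) \oplus \op{H}^0(\Omega^1) = 0 .
\]
If a newform of weight at least $2$ has no complex multiplication, then its $\ell$-adic representation is absolutely irreducible on every open subgroup \cite[Section 4]{Rib}. If it has complex multiplication by an imaginary quadratic field, then the discriminant of that field divides the level. No imaginary quadratic field has discriminant dividing $5$.
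\end{proof}

\begin{corollary} \label{cor: schoen}
If $X$ is a complex toric complete intersection, then there is no fully-faithful exact functor $\db{Y_{5,\C}} \to \db{X}$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm: toric} and Lemma \ref{lem: schoen}.
\end{proof}

The same argument constrains every host of $Y_5$, and in particular any Fano host that it may have.

\begin{corollary} \label{cor: any host}
Let $\cX \to B$ be a family as in Proposition \ref{prop: rigid}, one of whose complex fibers is a host of $Y_{5,\C}$. Let $k'$ be a finite extension of $k$, and let $K$ be $k'$ or $k'((t))$. Then no fiber over a point of $B(K)$ has potentially abelian cohomology in all degrees.
\end{corollary}

\begin{proof}
For a finite extension $K'$ of $K$, the image of $G_{K'}$ in $G_k$ is open. The statement therefore follows from Proposition \ref{prop: rigid} and Lemma \ref{lem: schoen}.
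\end{proof}

\begin{remark}
Thus a positive answer to Bondal's question would require a Fano manifold all of whose deformations and degenerations retain a fixed motive without complex multiplication. Conversely, suppose that every Fano manifold lay in a family as above with one fiber having potentially abelian cohomology. Then $Y_5$ would be a counterexample to Bondal's question. The proof of Theorem \ref{thm: toric} shows that toric complete intersections have this property in the weaker form needed there. We do not know whether all Fano manifolds do.
\end{remark}

\end{document}
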